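\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\epsilon}
\def\nn{\mathbb{N}}
\def\zz{\mathbb{Z}}
\def\ee{\mathbb{E}}
\def\ff{\mathcal{F}}
\def\dd{\mathcal{D}}
\def\ud{\overline{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Infinite sumsets with large summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that every set of positive upper density in $\nn$ contains
sumsets $B_1+\dots+B_k$, for all $k$ at once, in which each summand
exceeds a prescribed sublinear growth rate infinitely often. This
answers a question of Moreira and Versteegen, who proved the case
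$k=2$. The proof combines the Host--Kra structure theorem with a
lifting argument for distal systems. We also answer two of their
questions on sets of lower Banach density close to 1.
\end{abstract}


\section{Introduction}
\label{intro}

This article is concerned with the size of the summands in the infinite
sumsets that can be found inside a dense set of integers. Write
$[N]=\{1,\dots,N\}$, and let $\ud(A)=\limsup_N |A\cap[N]|/N$ be the
upper density of $A\subset\nn=\{1,2,\dots\}$. Erd\H{o}s conjectured
that a set with $\ud(A)>0$ must contain $B+C$ for some infinite
$B,C\subset\nn$. Moreira, Richter and Robertson \cite{MRR} proved
this, and Host \cite{Host} gave a shorter, ergodic-theoretic proof.
The extension to any number of summands is due to Kra, Moreira,
Richter and Robertson.

\begin{theorem}\label{kmrr-theorem} \cite{KMRR}
If $A\subset\nn$ has positive upper Banach density and $k\geq 2$, then
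there are infinite sets $B_1,\dots,B_k\subset\nn$ with
$B_1+\dots+B_k\subset A$.
\end{theorem}

Hern\'andez, Kousek and Radi\'c \cite{HKR} later showed that a single
sequence $B_1,B_2,\dots$ can be made to work for every $k$. These
results do not say how large the summands can be, a problem raised in
\cite{KMRR-problems}. For two summands, Moreira and Versteegen proved
the following.

\begin{theorem}\label{mv-theorem} \cite[Theorem 1.4]{MV}
Suppose that $\ud(A)>0$ and that $H:\nn\to\nn$ satisfies
$H(N)/N\to 0$. Then there are $B_1,B_2\subset\nn$ with
$B_1+B_2\subset A$ and
$$
\limsup_{N\to\infty}\frac{|B_i\cap[N]|}{H(N)}>0,\qquad i=1,2.
$$
\end{theorem}

Their proof rests on an ultrafilter statement from \cite{MRR} that is
specific to two summands. They ask in \cite[Section 9]{MV} whether the
same conclusion holds for $B_1+\dots+B_k$. Our main result is that it
does, and for all $k$ simultaneously.

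\begin{theorem}\label{main-theorem}
Suppose that $\ud(A)>0$ and that $H:\nn\to\nn$ satisfies
$H(N)/N\to 0$. Then there are sets $B_1,B_2,\ldots\subset\nn$ such
that
\begin{equation}\label{e-sums}
B_1+\dots+B_k\subset A\qquad\hbox{for every }k\geq 1,
\end{equation}
\begin{equation}\label{e-growth}
\limsup_{N\to\infty}\frac{|B_i\cap[N]|}{H(N)}=\infty
\qquad\hbox{for every }i\geq 1.
\end{equation}
\end{theorem}

This is best possible in several respects, already for two summands.
An example of Host \cite{Host} shows that the summands may be forced
to have density 0, so that $H(N)=o(N)$ is needed. By
\cite[Theorems 1.3 and 1.5]{MV}, however slowly $H$ tends to infinity,
one cannot replace the upper limit by a lower limit, nor require two
summands to be large at the same scales $N$.

We will deduce Theorem \ref{main-theorem} from a more general
statement. A {\em F\o lner sequence} is a sequence $\Phi=(\Phi_N)$ of
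finite non-empty subsets of $\nn$ with
$|\Phi_N\triangle(\Phi_N+1)|=o(|\Phi_N|)$. We put
$$
\ud_\Phi(D)=\limsup_{N\to\infty}\frac{|D\cap\Phi_N|}{|\Phi_N|}.
$$
A family $\ff$ of finite subsets of $\nn$ will be called
{\em $\Phi$-unavoidable} if every $D\subset\nn$ with $\ud_\Phi(D)>0$
contains a member of $\ff$.

\begin{theorem}\label{general-theorem}
Let $\Phi$ be a F\o lner sequence, and let $\ff_1,\ff_2,\dots$ be
$\Phi$-unavoidable families. If $\ud_\Phi(A)>0$, then there are sets
$B_1,B_2,\ldots\subset\nn$ obeying (\ref{e-sums}) such that every
$B_i$ contains a member of every $\ff_j$.
\end{theorem}

For instance, in Theorem \ref{main-theorem} we may also ask that every
$B_i$ have a divergent sum of reciprocals and, by Szemer\'edi's
theorem \cite{Sz}, that it contain arbitrarily long arithmetic
progressions.

As in \cite{KMRR}, we obtain sumsets from configurations in a
dynamical system called Erd\H{o}s cubes, and we find these by
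conditioning the cube measures of Host and Kra \cite{HK05} on one
vertex. The obstacle to controlling the summands is ergodicity. To
work with an ergodic measure, the argument of \cite{KMRR} replaces
$\Phi$ by a new F\o lner sequence, which may be supported on a very
sparse set. We keep $\Phi$ throughout and do not ask the point that
codes $A$ to be generic for any measure. Instead, we use the distality
of the structured factor of an ergodic component to choose a point of
that factor which is synchronized with $A$ on a set of times of
positive upper density. The other vertices of the cube are then chosen
at random. This argument does not use Theorem \ref{kmrr-theorem} or
Theorem \ref{mv-theorem}, and so it reproves both.

We also consider sets with large lower Banach density
$$
d_*(A)=\lim_{N\to\infty}\ \inf_{M\geq 0}\frac{|A\cap(M+[N])|}{N}.
$$
Given $H(N)\to\infty$, Moreira and Versteegen construct a set $A$ with
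$d_*(A)=1/2$ such that $B+C\subset A$ and $|B|=2$ imply
\begin{equation}\label{e-liminf}
\liminf_{N\to\infty}\frac{|C\cap[N]|}{H(N)}=0.
\end{equation}
They ask whether this is possible with $d_*(A)=1-\eps$ and $|B|=k$ for
some $k$, and whether it is possible with $d_*(A)=1$ and $B$ infinite
\cite[Questions 9.3 and 9.4]{MV}. Elementary arguments show that the
answers are yes and no, respectively.

\begin{proposition}\label{banach-prop}
(i) Let $0<\eps\leq 1/2$ and $H(N)\to\infty$. There are an integer
$k=O(\eps^{-1}\log\eps^{-1})$ and a set $A\subset\nn$ with
$d_*(A)=1-\eps$ such that (\ref{e-liminf}) holds whenever
$B,C\subset\nn$, $B+C\subset A$ and $|B|=k$.

(ii) If $d_*(A)=1$, then $A\supset B+C$ for some infinite
$B\subset\nn$ and some $C\subset\nn$ of density 1.
\end{proposition}

Section \ref{prelim} fixes the notation and lists the results from
ergodic theory that we quote. The conditioned cube measures are
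constructed in Section \ref{sec-measures}, and the lifting argument is
given in Section \ref{sec-lifting}. Theorems \ref{main-theorem} and
\ref{general-theorem} are proved in Section \ref{sec-proof}, and a
variant in which summands may be omitted is given in Section
\ref{sec-subfamilies}. Section \ref{sec-last}, which is independent of
the others, contains the proof of Proposition \ref{banach-prop}.


\section{Preliminaries}
\label{prelim}

A F\o lner sequence $\Phi$ is fixed from now on. The function
$\ud_\Phi$ is finitely subadditive and translation invariant on subsets
of $\zz$. A {\em system} is a compact metric space together with a
homeomorphism. We denote the homeomorphism by $T$ in every system, and
let it act diagonally on products. All measures are Borel probability
measures, and spaces of measures carry the weak-$*$ topology. All
functions are real-valued.

\begin{definition}\label{def-omega}
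For a point $u$ of a system, $\omega_\Phi(u)$ is the set of points $v$
such that
$$
\ud_\Phi(\{n\in\nn:\ T^nu\in U\})>0
$$
for every open set $U$ containing $v$.
\end{definition}

We will use the following form of Furstenberg's correspondence
principle.

\begin{lemma}\label{lemma-correspondence}
If $\ud_\Phi(A)>0$, then there are a system $X$, a point $a\in X$, an
open set $E\subset X$ and an ergodic invariant measure $\mu$ on $X$
such that
$$
A=\{n\in\zz:\ T^na\in E\},\qquad \mu(E)>0,\qquad
\supp\mu\subset\omega_\Phi(a).
$$
\end{lemma}

\begin{proof}
Let $X=\{0,1\}^\zz$ with the left shift, let $a$ be the indicator
function of $A$, and let $E=\{x:\ x(0)=1\}$. Along a suitable
subsequence, the measures $|\Phi_N|^{-1}\sum_{n\in\Phi_N}\delta_{T^na}$
converge to an invariant measure $\mu_0$ with
$\mu_0(E)=\ud_\Phi(A)$. For open $U$ we have
$\ud_\Phi(\{n:\ T^na\in U\})\geq\mu_0(U)$, so that
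$\supp\mu_0\subset\omega_\Phi(a)$. Almost every ergodic component of
$\mu_0$ is supported in $\supp\mu_0$, and we take one that gives
positive measure to $E$.
\end{proof}

For $k\geq 0$, let $X^{[k]}$ be the space of {\em cubes}
$x=(x_S)_{S\subset[k]}$ with $x_S\in X$; thus $X^{[0]}=X$. For
$i\in[k]$, the lower and upper faces of $x$ in direction $i$ are
$$
x^{i-}=(x_S)_{S\subset[k]\setminus\{i\}},\qquad
x^{i+}=(x_{S\cup\{i\}})_{S\subset[k]\setminus\{i\}}.
$$
We view both as points of $X^{[k-1]}$, by listing
$[k]\setminus\{i\}$ in increasing order. When $i=k$ we write simply
$x^-$ and $x^+$, and identify $x$ with $(x^-,x^+)$. Let
$T_i:X^{[k]}\to X^{[k]}$ be the map which applies $T$ to the lower face
$x^{i-}$ and leaves the upper face $x^{i+}$ unchanged.

Let $\mu$ be an ergodic invariant measure on $X$. The {\em cube
measures} of \cite{HK05} are defined inductively, starting from
$\mu^{[0]}=\mu$. Write $\lambda_u$ for the ergodic component of
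$\mu^{[k]}$ at $u\in X^{[k]}$. For $\mu^{[k]}$-almost every $u$ we have
\begin{equation}\label{e-generic}
\lambda_u=\lambda_{Tu}=\lim_{N\to\infty}\frac1N\sum_{n=1}^N
\delta_{T^nu},\qquad u\in\supp\lambda_u.
\end{equation}
We then set
\begin{equation}\label{e-cube}
\mu^{[k+1]}=\int\lambda_u\times\lambda_u\,d\mu^{[k]}(u)
=\int\delta_u\times\lambda_u\,d\mu^{[k]}(u).
\end{equation}
By the ergodic theorem and induction on $k$, for bounded $f_S$ we have
\begin{equation}\label{e-iterated}
\int\prod_{S\subset[k]}f_S(x_S)\,d\mu^{[k]}
=\lim_{N_k\to\infty}\ee_{n_k\in[N_k]}\cdots
\lim_{N_1\to\infty}\ee_{n_1\in[N_1]}
\int\prod_{S\subset[k]}f_S\circ T^{n_S}\,d\mu,
\end{equation}
where $n_S=\sum_{i\in S}n_i$. The {\em dual function} of a tuple
$f=(f_S)_{S\neq\emptyset}$ of bounded functions is the function
$\dd f\in L^\infty(\mu)$ such that, with respect to $\mu^{[k]}$,
$$
\ee\Big(\prod_{S\neq\emptyset}f_S(x_S)\ \Big|\ x_\emptyset\Big)
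=\dd f(x_\emptyset).
$$
If $\rho$ is a measure-theoretic factor map from $X$ to another system
and $g=(g_S)$ is a tuple of bounded functions on that system, then
\begin{equation}\label{e-factor}
\dd(g\circ\rho)=(\dd g)\circ\rho.
\end{equation}
Indeed, when $f_S=g_S\circ\rho$ for $S\neq\emptyset$, the right side of
(\ref{e-iterated}) is unchanged if $f_\emptyset$ is replaced by its
conditional expectation on the factor.

An $s$-step {\em nilsystem} is a translation on a compact quotient
$G/\Gamma$ of an $s$-step nilpotent Lie group by a discrete subgroup,
equipped with Haar measure. For $s=0$ it is a single point. The one
deep result that we need is the following. Parts (i) and (ii) are
proved in \cite{HK05}; for (iii), see \cite[Section 5]{HK09} or
\cite[Chapter 12]{HK18}.

\begin{theorem}\label{hk-theorem} (Host--Kra)
Let $\mu$ be an ergodic invariant measure on $X$, and let $k\geq 1$.

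(i) The measure $\mu^{[k]}$ is invariant under the maps of $X^{[k]}$
induced by permutations of $[k]$.

(ii) There is a factor $\mathcal{Z}_{k-1}$ of $(X,\mu,T)$, generated by
an increasing sequence of factors isomorphic to ergodic $(k-1)$-step
nilsystems, such that the left side of (\ref{e-iterated}) is unchanged
when any $f_S$ is replaced by $\ee(f_S|\mathcal{Z}_{k-1})$.

(iii) On an ergodic $(k-1)$-step nilsystem, the dual function of a
tuple $(g_S)_{\emptyset\neq S\subset[k]}$ of continuous functions agrees
almost everywhere with a continuous function.
\end{theorem}

\begin{lemma}\label{lemma-cubes}
Let $k\geq 1$ and $i\in[k]$, and let $x$ have law $\mu^{[k]}$. Then

(i) $T_ix$ has law $\mu^{[k]}$,

(ii) almost surely, $x^{i+}$ lies in the closure of
$\{T^nx^{i-}:\ n\in\nn\}$,

(iii) $x^{i+}$ has law $\mu^{[k-1]}$ and is independent of
$x_\emptyset$.
\end{lemma}

\begin{proof}
By Theorem \ref{hk-theorem}(i) we may take $i=k$. Part (i) follows
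from (\ref{e-cube}), the invariance of $\mu^{[k-1]}$, and
$\lambda_{Tu}=\lambda_u$. For (ii), note that
$x^+\in\supp\lambda_{x^-}$ almost surely, and apply (\ref{e-generic}).
Finally, (\ref{e-cube}) is symmetric in the two faces. Hence $x^+$ has
law $\mu^{[k-1]}$, and given $x^+=v$ the face $x^-$ has law
$\lambda_v$. Since $\mu$ is ergodic, (\ref{e-generic}) shows that the
marginal of $\lambda_v$ in the coordinate $\emptyset$ is $\mu$ for
almost every $v$. This proves (iii).
\end{proof}

A system $Z$ is {\em distal} if $\inf_{n\in\zz}\dist(T^nz,T^nz')>0$
whenever $z\neq z'$. Nilsystems are distal \cite{AGH}, and countable
products and subsystems of distal systems are clearly distal.

\begin{theorem}\label{ellis-theorem} (Ellis \cite{Ellis})
If $Z$ is distal, then every map $Z\to Z$ in the closure of
$\{T^n:\ n\in\zz\}$, in the topology of pointwise convergence, is a
bijection.
\end{theorem}


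\section{Cube measures with a prescribed vertex}
\label{sec-measures}

In this section $X$ is a system with an ergodic invariant measure
$\mu$. The conditional law of a cube given $x_\emptyset=y$ is defined
only for almost every $y$, whereas we need to put a particular point
at that vertex. Following the idea in \cite{KMRR}, we use the fact
that this law depends continuously on the image of $y$ in the
nilfactors. We will let the vertex and the point of the factor vary
independently.

\begin{proposition}\label{prop-measures}
There are a distal system $Z$, a measurable map $\pi:X\to Z$ and, for
each $k\geq 1$, a continuous family of measures $\nu^k_{y,z}$ on
$X^{[k]}$, indexed by $(y,z)\in X\times Z$, such that
\begin{equation}\label{e-disintegration}
\mu^{[k]}=\int\nu^k_{y,\pi(y)}\,d\mu(y),
\end{equation}
and such that the following hold for all $(y,z)\in X\times Z$ and
$i\in[k]$:

(i) $x_\emptyset=y$ for $\nu^k_{y,z}$-almost every $x$,

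(ii) $T_i$ maps $\nu^k_{y,z}$ to $\nu^k_{Ty,Tz}$,

(iii) under $\nu^k_{y,z}$, the face $x^{i+}$ has law $\mu^{[k-1]}$.
\end{proposition}

\begin{proof}
Let $\rho_j:X\to Y_j$, $j\in\nn$, list the factor maps onto all the
nilsystems that occur in Theorem \ref{hk-theorem}(ii), for all values
of $k$. Put $\pi=(\rho_j)_j$, and let $Z\subset\prod_jY_j$ be the
support of $\pi_*\mu$. Then $Z$ is a distal system. After changing
$\pi$ on a null set we have $\pi(X)\subset Z$, and
$\pi\circ T=T\circ\pi$ almost everywhere.

Fix $k$. We claim that every dual function has the form
$\varphi\circ\pi$ with $\varphi\in C(Z)$. By Lemma
\ref{lemma-cubes}(iii), each $x_S$ with $S\neq\emptyset$ is
independent of $x_\emptyset$. Hence, for tuples $f,f'$ of functions
bounded by 1,
\begin{equation}\label{e-lipschitz}
\|\dd f-\dd f'\|_{L^\infty(\mu)}\leq\sum_{S\neq\emptyset}
\|f_S-f'_S\|_{L^1(\mu)}.
\end{equation}
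By Theorem \ref{hk-theorem}(ii), we may assume in proving the claim
that the $f_S$ are $\mathcal{Z}_{k-1}$-measurable and bounded by 1.
They can then be approximated in $L^1(\mu)$ by functions
$g_S\circ\rho_j$, where $Y_j$ is a $(k-1)$-step nilsystem and the $g_S$
are continuous and bounded by 1. By (\ref{e-factor}),
(\ref{e-lipschitz}) and Theorem \ref{hk-theorem}(iii), $\dd f$ is a
limit in $L^\infty(\mu)$ of functions $\varphi_n\circ\pi$ with
$\varphi_n\in C(Z)$. Since $\pi_*\mu$ has full support, the
$\varphi_n$ converge uniformly on $Z$. This proves the claim.

Write $X^{[k]}=X\times X^{[k]}_*$, where the first factor is the
coordinate $x_\emptyset$, and disintegrate
$\mu^{[k]}=\int\delta_y\times\tau_y\,d\mu(y)$. Choose a countable
family $\mathcal{G}$ of products $\prod_{S\neq\emptyset}f_S(x_S)$ of
continuous functions whose linear span is dense in $C(X^{[k]}_*)$. By
the claim, there are functions $\varphi_G\in C(Z)$ and a set $X_0$ of
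full measure such that
$$
\int G\,d\tau_y=\varphi_G(\pi(y)),\qquad G\in\mathcal{G},\ y\in X_0.
$$
The set $\pi(X_0)$ is dense in $Z$. By compactness of the space of
measures, for every $z\in Z$ there is a measure $\sigma^k_z$ on
$X^{[k]}_*$ with $\int G\,d\sigma^k_z=\varphi_G(z)$ for all
$G\in\mathcal{G}$. It is unique, it depends continuously on $z$, and
$\sigma^k_{\pi(y)}=\tau_y$ for $y\in X_0$. Put
$$
\nu^k_{y,z}=\delta_y\times\sigma^k_z.
$$
Then (\ref{e-disintegration}) and (i) are clear. Parts (ii) and (iii)
are statements about $\sigma^k_z$ alone. By Lemma
\ref{lemma-cubes}(i) and (iii) and the uniqueness of disintegrations,
they hold for $\pi_*\mu$-almost every $z$. By continuity, they hold
for all $z\in Z$.
\end{proof}

The next lemma will allow us to increase the number of summands. For
$x\in X^{[k+2]}$ we write
$$
x^{++}=(x^+)^+=(x_{S\cup\{k+1,k+2\}})_{S\subset[k]}\in X^{[k]}.
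$$

\begin{lemma}\label{lemma-dimension}
Let $k\geq 0$ and $(y,z)\in X\times Z$. Let $U\subset X^{[k]}$ and
$W\subset X^{[k+1]}$ be open sets such that $u^+\in U$ for all
$u\in W$. If $\nu^{k+1}_{y,z}(W)>0$, then
$$
\nu^{k+2}_{y,z}(\{x:\ x^-\in W,\ x^{++}\in U\})>0.
$$
\end{lemma}

\begin{proof}
Let $g\in C(X^{[k]})$ and $\widetilde g(v)=\int g\,d\lambda_v$. Let
$G\in C(X^{[k+1]})$ be a function which does not depend on the
coordinate $\emptyset$. We first show that
\begin{equation}\label{e-dimension}
\int G(x^-)g(x^{++})\,d\nu^{k+2}_{y,z}(x)
=\int G(u)\widetilde g(u^+)\,d\nu^{k+1}_{y,z}(u).
\end{equation}
Neither side depends on $y$, and the left side is continuous in $z$.
On the right side $u^+$ has law $\mu^{[k]}$ for every $z$, by
Proposition \ref{prop-measures}(iii). So the right side is well
defined. Approximating $\widetilde g$ in $L^1(\mu^{[k]})$ by
continuous functions, we see that it is a uniform limit of continuous
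functions of $z$. It therefore suffices to prove (\ref{e-dimension})
for $\pi_*\mu$-almost every $z$.

By (\ref{e-generic}), for $\mu^{[k+1]}$-almost every $u$ we have
$$
\int g(v^+)\,d\lambda_u(v)
=\lim_{N\to\infty}\frac1N\sum_{n=1}^Ng(T^nu^+)=\widetilde g(u^+).
$$
It follows from (\ref{e-cube}) that, for every $h\in C(X)$,
$$
\int h(x_\emptyset)G(x^-)g(x^{++})\,d\mu^{[k+2]}(x)
=\int h(u_\emptyset)G(u)\widetilde g(u^+)\,d\mu^{[k+1]}(u).
$$
By (\ref{e-disintegration}), this gives (\ref{e-dimension}) with
$z=\pi(y)$ for $\mu$-almost every $y$, as required.

The coordinate $\emptyset$ equals $y$ on both sides of
(\ref{e-dimension}). Hence (\ref{e-dimension}) says that the law of
$(x^-,x^{++})$ under $\nu^{k+2}_{y,z}$ is
$\int\delta_u\times\lambda_{u^+}\,d\nu^{k+1}_{y,z}(u)$. The measure in
the lemma is thus
$$
\int_W\lambda_{u^+}(U)\,d\nu^{k+1}_{y,z}(u).
$$
For almost every $u\in W$ we have $u^+\in U\cap\supp\lambda_{u^+}$, by
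(\ref{e-generic}) and Proposition \ref{prop-measures}(iii). The
integrand is therefore positive almost everywhere on $W$.
\end{proof}


\section{The lifting argument}
\label{sec-lifting}

In \cite{KMRR}, a cube $x$ is called an Erd\H{o}s cube if, in each
direction, the upper face is a limit point of the forward orbit of the
lower face. We need the stronger property
$x^{i+}\in\omega_\Phi(x^{i-})$, with $x_\emptyset=a$. The point
$\pi(a)$ has no useful meaning, since $\pi$ is only defined up to null
sets. The following lemma provides a substitute for it.

\begin{lemma}\label{lemma-lifting}
Let $X$ be a system and $Z$ a distal system. Let $a\in X$,
$y\in\omega_\Phi(a)$ and $w\in Z$. Then there is a $z\in Z$ such that
$(y,w)\in\omega_\Phi((a,z))$ in $X\times Z$.
\end{lemma}

\begin{proof}
Consider the sets
$$
\{n\in\nn:\ T^na\in U\}\setminus Q,
$$
where $U$ is a neighbourhood of $y$ and $\ud_\Phi(Q)=0$. They are
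non-empty, because $y\in\omega_\Phi(a)$, and the collection is closed
under finite intersections. Let $\mathcal{U}$ be an ultrafilter on
$\nn$ that contains all of them. Taking $U=X$, we see that every
member of $\mathcal{U}$ has positive $\ud_\Phi$. Also,
$\lim_{n\to\mathcal{U}}T^na=y$.

The map $z\mapsto\lim_{n\to\mathcal{U}}T^nz$ lies in the pointwise
closure of the iterates of $T$ on $Z$. By Theorem \ref{ellis-theorem}
it is onto, so it sends some $z$ to $w$. Then
$\lim_{n\to\mathcal{U}}T^n(a,z)=(y,w)$. For every neighbourhood $V$ of
$(y,w)$, the set $\{n:\ T^n(a,z)\in V\}$ belongs to $\mathcal{U}$, and
hence has positive $\ud_\Phi$.
\end{proof}

\begin{proposition}\label{prop-erdos}
Let $\mu$ be an ergodic invariant measure on $X$, and let $a\in X$
satisfy $\supp\mu\subset\omega_\Phi(a)$. Then, in the notation of
Proposition \ref{prop-measures}, there is a $z\in Z$ such that for all
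$k\geq 1$ and $i\in[k]$,
\begin{equation}\label{e-erdos}
x^{i+}\in\omega_\Phi(x^{i-})\qquad
\hbox{for $\nu^k_{a,z}$-almost every }x.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lemma-cubes}(ii) and (\ref{e-disintegration}), we can
choose $y\in\supp\mu$ such that, with $w=\pi(y)$, for all $k$ and $i$,
\begin{equation}\label{e-good}
x^{i+}\in\overline{\{T^nx^{i-}:\ n\in\nn\}}\qquad
\hbox{for $\nu^k_{y,w}$-almost every }x.
\end{equation}
Since $y\in\omega_\Phi(a)$, Lemma \ref{lemma-lifting} gives a
$z\in Z$ with $(y,w)\in\omega_\Phi((a,z))$.

Fix $k$, $i$ and $\eps,\eta>0$. For $m\in\nn$, consider the open set
$$
\Omega=\Big\{x\in X^{[k]}:\
\min_{1\leq j\leq m}\dist(T^jx^{i-},x^{i+})<\eps\Big\}.
$$
By (\ref{e-good}), we may fix $m$ so that
$\nu^k_{y,w}(\Omega)>1-\eta$. The measure of an open set is lower
semicontinuous in the weak-$*$ topology, so
$$
V=\{(y',z')\in X\times Z:\ \nu^k_{y',z'}(\Omega)>1-\eta\}
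$$
is an open neighbourhood of $(y,w)$. By the choice of $z$, the set
$$
R=\{n\in\nn:\ T^n(a,z)\in V\}
$$
has $\ud_\Phi(R)>0$. For $n\in R$, Proposition
\ref{prop-measures}(ii) gives
\begin{equation}\label{e-likely}
\nu^k_{a,z}(\{x:\ T_i^nx\in\Omega\})=\nu^k_{T^na,T^nz}(\Omega)>1-\eta.
\end{equation}

Choose $N_1<N_2<\cdots$ with
$|R\cap\Phi_{N_l}|\geq\frac12\ud_\Phi(R)|\Phi_{N_l}|$, and define
$$
\xi_l(x)=\frac{|\{n\in R\cap\Phi_{N_l}:\ T_i^nx\in\Omega\}|}
{|R\cap\Phi_{N_l}|},\qquad \xi=\limsup_{l\to\infty}\xi_l.
$$
We have $0\leq\xi_l\leq 1$, and $\int\xi_l\,d\nu^k_{a,z}>1-\eta$ by
(\ref{e-likely}). Fatou's lemma, applied to $1-\xi_l$, gives
$\int\xi\,d\nu^k_{a,z}\geq 1-\eta$. Hence $\xi>0$ on a set of measure
at least $1-\eta$.

If $\xi(x)>0$, then $\{n\in\nn:\ T_i^nx\in\Omega\}$ has positive
$\ud_\Phi$. The faces of $T_i^nx$ in direction $i$ are $T^nx^{i-}$ and
$x^{i+}$, so this set is contained in $\bigcup_{j=1}^m(D_\eps(x)-j)$,
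where
$$
D_\eps(x)=\{n\in\nn:\ \dist(T^nx^{i-},x^{i+})<\eps\}.
$$
By subadditivity and translation invariance,
$\ud_\Phi(D_\eps(x))>0$. The set $D_\eps(x)$ does not depend on $\eta$
or $m$. Letting $\eta\to0$, we conclude that
$\ud_\Phi(D_\eps(x))>0$ for $\nu^k_{a,z}$-almost every $x$. Taking
$\eps=1,1/2,1/3,\dots$ proves (\ref{e-erdos}).
\end{proof}


\section{Proof of Theorems \ref{main-theorem} and \ref{general-theorem}}
\label{sec-proof}

Assume that $\ud_\Phi(A)>0$. Let $X,a,E,\mu$ be given by Lemma
\ref{lemma-correspondence}, let $z$ be given by Proposition
\ref{prop-erdos}, and write $\nu^k=\nu^k_{a,z}$.

Let $F_1,\dots,F_k$ be finite, possibly empty, subsets of
$\nn\cup\{0\}$. We define $W(F_1,\dots,F_k)$ to be the set of all
$x\in X^{[k]}$ such that
\begin{equation}\label{e-conditions}
T^tx_S\in E\quad\hbox{whenever}\quad 1\leq l\leq k,\quad
S\subset[l],\quad t\in\sum_{j\in[l]\setminus S}F_j.
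\end{equation}
Here a sumset with no summands is $\{0\}$, and a sumset with an empty
summand is empty. There are finitely many conditions, so
$W(F_1,\dots,F_k)$ is open. We call $(F_1,\dots,F_k)$ {\em admissible}
if
$$
\nu^k(W(F_1,\dots,F_k))>0.
$$
In that case $W(F_1,\dots,F_k)$ contains a cube with $x_\emptyset=a$,
and (\ref{e-conditions}) with $S=\emptyset$ shows that
\begin{equation}\label{e-finite-sums}
F_1+\dots+F_l\subset A,\qquad 1\leq l\leq k.
\end{equation}
An admissible tuple can be enlarged in two ways.

\begin{lemma}\label{lemma-enlarge}
Let $(F_1,\dots,F_k)$ be admissible and let $i\in[k]$. Then there is a
set $D\subset\nn$ with $\ud_\Phi(D)>0$ such that the tuple remains
admissible when $F_i$ is replaced by $F_i\cup F$, for any finite
$F\subset D$.
\end{lemma}

\begin{proof}
By (\ref{e-erdos}), there is a cube
$x\in W(F_1,\dots,F_k)\cap\supp\nu^k$ with
$x^{i+}\in\omega_\Phi(x^{i-})$. Let $\mathcal{P}$ be the finite set of
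pairs $(S,t)$ such that, for some $l$ with $i\leq l\leq k$,
$$
S\subset[l]\setminus\{i\},\qquad
t\in\sum_{j\in[l]\setminus(S\cup\{i\})}F_j.
$$
By (\ref{e-conditions}), $T^tx_{S\cup\{i\}}\in E$ for all
$(S,t)\in\mathcal{P}$. In other words, $x^{i+}$ belongs to the open
set
$$
O=\{(v_S)_{S\subset[k]\setminus\{i\}}:\ T^tv_S\in E
\hbox{ for all }(S,t)\in\mathcal{P}\}.
$$
Hence $D=\{b\in\nn:\ T^bx^{i-}\in O\}$ has $\ud_\Phi(D)>0$.

For $b\in D$ we have $T^{b+t}x_S\in E$ for all $(S,t)\in\mathcal{P}$.
These are exactly the conditions that are added to
(\ref{e-conditions}) when $b$ is added to $F_i$. No condition involves
two elements of $F_i$. It follows that, for every finite $F\subset D$,
$$
x\in W(F_1,\dots,F_i\cup F,\dots,F_k).
$$
This set is open and meets $\supp\nu^k$, so it has positive measure.
\end{proof}

\begin{lemma}\label{lemma-append}
Let $k\geq 0$. If $(F_1,\dots,F_k,\emptyset)$ is admissible, then so
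is $(F_1,\dots,F_k,\emptyset,\emptyset)$.
\end{lemma}

\begin{proof}
Let $W=W(F_1,\dots,F_k,\emptyset)$, and let
$$
U=\Big\{v\in X^{[k]}:\ T^tv_S\in E\hbox{ for all }S\subset[k],\
t\in\sum_{j\in[k]\setminus S}F_j\Big\}.
$$
For $u\in X^{[k+1]}$, the conditions (\ref{e-conditions}) with $l=k+1$
are vacuous unless $k+1\in S$, and together they say that $u^+\in U$.
Thus $u^+\in U$ for all $u\in W$. In the same way, for
$x\in X^{[k+2]}$, the conditions with $l=k+2$ say that $x^{++}\in U$,
while those with $l\leq k+1$ say that $x^-\in W$. Therefore
$$
W(F_1,\dots,F_k,\emptyset,\emptyset)=\{x:\ x^-\in W,\ x^{++}\in U\},
$$
and Lemma \ref{lemma-dimension} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general-theorem}]
We construct, for $k=0,1,2,\dots$, admissible tuples
$$
(F_1^{(k)},\dots,F_k^{(k)},\emptyset)
$$
of subsets of $\nn$ such that $F_i^{(k-1)}\subset F_i^{(k)}$ for
$i<k$, and such that $F_i^{(k)}$ contains a member of $\ff_j$ for all
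$i,j\leq k$.

For $k=0$ we have $W(\emptyset)=\{x\in X^{[1]}:\ x_{\{1\}}\in E\}$.
This set has measure $\mu(E)>0$ by Proposition
\ref{prop-measures}(iii), so the tuple $(\emptyset)$ is admissible.
Given the tuple for $k-1$, Lemma \ref{lemma-append} shows that
$(F_1^{(k-1)},\dots,F_{k-1}^{(k-1)},\emptyset,\emptyset)$ is
admissible. We apply Lemma \ref{lemma-enlarge} once for each pair
$i,j\leq k$. Each time we add to the $i$th set a member of $\ff_j$
contained in $D$, which exists because $\ff_j$ is $\Phi$-unavoidable.
The last set is left empty. This produces the tuple for $k$.

Let $B_i=\bigcup_{k\geq i}F_i^{(k)}$. Then $B_i$ contains a member of
every $\ff_j$. If $b_i\in B_i$ for $1\leq i\leq l$, then for large $k$
we have $b_i\in F_i^{(k)}$ for all these $i$. By
(\ref{e-finite-sums}), $b_1+\dots+b_l\in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-theorem}]
Take $\Phi_N=[N]$. Let $\ff_j$ be the family of finite sets
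$F\subset\nn$ such that $|F\cap[N]|\geq jH(N)$ for some $N\geq j$.
Since $H(N)=o(N)$, each $\ff_j$ is $\Phi$-unavoidable. A set that
contains a member of every $\ff_j$ satisfies (\ref{e-growth}), so the
result follows from Theorem \ref{general-theorem}.
\end{proof}


\section{Sums over subfamilies}
\label{sec-subfamilies}

When the number of summands is fixed, a different starting tuple
allows any of the summands other than the first to be omitted.

\begin{theorem}\label{subfamily-theorem}
Under the hypotheses of Theorem \ref{general-theorem}, for each
$k\geq 2$ there are $B_1,\dots,B_k\subset\nn$, each containing a
member of every $\ff_j$, such that
$$
B_1+\sum_{i\in J}B_i\subset A\qquad
\hbox{for every }J\subset\{2,\dots,k\}.
$$
\end{theorem}

\begin{proof}
The set $W(\emptyset,\{0\},\dots,\{0\})$ consists of the cubes
$x\in X^{[k]}$ for which every coordinate of $x^{1+}$ lies in $E$. By
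Proposition \ref{prop-measures}(iii), its measure is
$$
\mu^{[k-1]}(E^{[k-1]})\geq\mu(E)^{2^{k-1}}>0,
$$
where the first inequality follows from (\ref{e-cube}) and the
Cauchy--Schwarz inequality. Starting from this admissible tuple, we
apply Lemma \ref{lemma-enlarge} once for each pair
$(i,j)\in[k]\times\nn$, adding a member of $\ff_j$ to the $i$th set.
Let $B_i\subset\nn$ consist of all the elements added to the $i$th
set. By (\ref{e-finite-sums}),
$B_1+(B_2\cup\{0\})+\dots+(B_k\cup\{0\})\subset A$.
\end{proof}

Here one sequence of sets cannot serve for all $k$. If it did, $A$
would contain a translate of the set of all finite sums of an infinite
sequence. An example of Straus, discussed in \cite{KMRR-problems},
shows that this can fail for sets of positive density.


\section{Proof of Proposition \ref{banach-prop}}
\label{sec-last}

We begin with (i). Let $m=\lceil 1/\eps\rceil\geq 2$ and
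$k=\lceil 20m\log m\rceil$. Divide $\zz$ into the blocks
$\{jm,\dots,jm+m-1\}$, $j\in\zz$. We claim that for every $k$-element
set $B$ there is a set $Y_B\subset\zz$ which contains exactly one
point of each block and meets every translate of $B$.

This is a standard use of the local lemma, close to the original one
of Erd\H{o}s and Lov\'asz \cite{EL}. Choose one point from each block,
uniformly and independently. The probability that $n+B$ contains no
chosen point is
$$
\prod_{I}\Big(1-\frac{|I\cap(n+B)|}{m}\Big)\leq e^{-k/m}\leq m^{-20},
$$
where $I$ runs over the blocks. This event involves at most $k$
blocks, and each block is involved in at most $mk$ such events. Since
$e\cdot mk^2\cdot m^{-20}\leq 1$, any finite collection of these
events can be avoided. The claim follows by compactness.

Let $B^{(1)},B^{(2)},\dots$ list the $k$-element subsets of $\nn$,
each of them infinitely often. Choose multiples $0=t_1<t_2<\cdots$ of
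$m$ so that the numbers $N_r=t_{r+1}-\max B^{(r)}-1$ satisfy
$N_r\geq r$ and $H(N_r)\geq rt_r$. Define
$$
A'=\nn\setminus\bigcup_{r\geq 1}\big(Y_{B^{(r)}}\cap[t_r,t_{r+1})\big).
$$
Then $d_*(A')=1-1/m\geq 1-\eps$. Suppose that $B+C\subset A'$ and
$B=B^{(r)}$. If $t_r\leq c\leq N_r$, then $c+B$ lies in
$[t_r,t_{r+1})$ and meets $Y_B$, so $c\notin C$. Therefore
$$
|C\cap[N_r]|\leq t_r\leq H(N_r)/r.
$$
This holds for infinitely many $r$, which gives (\ref{e-liminf}). The
same property holds for every subset of $A'$. To get density exactly
$1-\eps$, put $\theta=(1-\eps)/(1-1/m)$ and keep the $j$th element of
$A'$ when $\lfloor\theta j\rfloor>\lfloor\theta(j-1)\rfloor$. The
resulting set $A$ has $d_*(A)=\theta d_*(A')=1-\eps$.

For (ii), suppose that $d_*(A)=1$. Choose $N_1<N_2<\cdots$ so that
every interval in $\nn$ of length $N\geq N_j$ has at most $N/j^2$
points outside $A$. The set $A$ contains arbitrarily long intervals,
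so there are $b_1<b_2<\cdots$ in $\nn$ with $b_j+[N_j]\subset A$. Let
$$
B=\{b_1,b_2,\dots\},\qquad C=\{c\in\nn:\ c+B\subset A\}.
$$
If $N_j\leq N<N_{j+1}$, only $b_1,\dots,b_j$ can exclude points of
$[N]$ from $C$, and each of them excludes at most $N/j^2$ points.
Hence $|C\cap[N]|\geq(1-1/j)N$, and $C$ has density 1. \qed


\end{document}
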